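# Noise Exponent and Onset of Nonlinearity of a Random Resistor Network Under Biased Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat rigorously the steady state of an $N\times N$ resistor network in which Joule heating drives the breaking and recovery of resistors. The average resistance and its relative variance are analytic in $I^2$ at small current, with exactly expressed quadratic coefficients. Near the percolation threshold we prove that, up to powers of $\ln N$, the Ohmic relative variance is $(\xi/N)^2$ and the largest local current is $I\xi/N$, where $\xi$ is the correlation length. The upper bounds hold outside a set of defect fractions of arbitrarily small logarithmic density. The noise exponent can therefore only be $2\nu$. For $\nu=4/3$ this is $8/3$, against the simulated value $3.2\pm0.1$. We also obtain power-law bounds on the current at which nonlinearity sets in.

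Resistance noise and deviations from Ohm's law are two standard warnings that a disordered conductor is about to fail [1]. Pennetta, Alfinito and Reggiani [2] modelled both by a random resistor network (RRN) with two competing biased percolations. In their simulations the average resistance $\langle R\rangle$ and the relative variance $\Sigma$ grow quadratically in $I/I_0$. In the linear regime they found $\Sigma\sim(p_c-p)^{-k}$ with $k=3.2\pm0.1$, where $p$ is the defect fraction (see also [3]). Later work added a mean-field explanation of the quadratic law for nearly perfect networks [4]. To our knowledge none of these laws has been proved.

Scaling arguments suggest that fluctuations and hot spots are governed by the correlation length alone [5, 6], but existing theorems do not reach this regime in the plane. Bounds of optimal order in the sample size are known for uniformly elliptic networks [7] and for the corrector on a percolation cluster at fixed $p$ [8]. They do not track the approach to $p_c$. Recent advances concern high-contrast media [9], near-critical percolation in high dimensions [10], and the triangular lattice exactly at criticality [11].

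Here we prove the quadratic law, bound $I_0$ near the threshold, and determine the noise and the hot-spot current up to logarithms. The obstacle is that the resistance of a region of size $\xi$ is unknown and might be broadly distributed. We avoid computing it, by using the noise sensitivity of critical percolation to compare its high and low quantiles. Section 1 fixes the model and the results we quote, Sect. 2 contains the theorems and their proofs, and Sect. 3 gives the conclusions.

## 1 The model

The nodes are $\{0,\dots,N\}^2$. The left and right columns are perfectly conducting bars fed by a current $I$. Every other bond is either *open* (a working resistor) or *broken* (an insulating defect, which dissipates nothing). Bond $n$ carries the current $Ii_n$, so $|i_n|\le1$. As in [2], with $r_0=1$,

$$r_n=1+\alpha(T_n-T_0),\tag{1}$$

$$T_n=T_0+I^2\tau_n,\qquad \tau_n=A\Big[(1-B)r_ni_n^2+\frac{B}{N_{neig}}\sum_l r_li_l^2\Big].\tag{2}$$

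The sum runs over the neighbours of $n$, and $A>0$, $\alpha\ge0$, $0\le B<1$. Open bonds break at rate $W_D=e^{-E_D/K_BT_n}$ and broken bonds recover at rate $W_R=e^{-E_R/K_BT_n}$.

Three conventions make the steady state well defined. Time is continuous. Equations (1) and (2) are solved self-consistently in each configuration. A disconnected network carries no current and keeps evolving at $T_0$. Then $\langle\cdot\rangle$ is the stationary average conditioned on connection, and $\Sigma=\langle R^2\rangle/\langle R\rangle^2-1$. A subscript $0$ on these quantities means $I=0$. We put $\bar R=R$ for a connected network and $\bar R=N^3$ otherwise.

At $I=0$ the bonds are independent and are broken with probability $p=W_D/(W_D+W_R)$. The discrete-time rule of [2] also gives independent bonds, so our linear-regime results apply to it as well. We vary $p$ through $E_R$, set $\delta=p_c-p=\frac12-p>0$, and write $\mathbb P_\delta$ and $\mathbb E$ for the product law and its mean.

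A *defect path* is a path of the dual lattice that crosses only broken bonds. $Q_r(z)$ is the square of radius $r$ about $z$, and $c,C$ are positive constants independent of $\delta$ and $N$. Let $\xi(\delta)$ be Kesten's correlation length, the least $n$ for which an $n\times n$ square has a defect crossing with probability below a fixed small constant. Let $w(r)$ be $r^2$ times the critical probability of four alternating arms to distance $r$. We quote the following facts for the square lattice, the first three from [12] and the last from [13].

**(P1)** A rectangle of fixed shape and size $O(\xi)$ has a defect crossing with probability at least $c$.

**(P2)** $c\le\delta w(\xi)\le C$. For some $\beta>0$ and all $r\le r'$, $c(r'/r)^\beta\le w(r')/w(r)\le C(r'/r)^2$. Hence $\xi\le C\delta^{-1/\beta}$, and $\xi(\delta)/\xi(M\delta)$ is bounded for fixed $M$.

**(P3)** For $r\le\xi$, the crossing probabilities of a $4r\times r$ rectangle differ from their critical values by at most $C\delta w(r)$.

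**(P4)** At $p_c$, resample each bond with probability $s$. The covariance between the crossing events of a $4r\times r$ rectangle before and after resampling tends to $0$ as $sw(r)\to\infty$.

We also use the Harris and BK inequalities [14] and the moment form of the Efron–Stein inequality [15]. If $F$ depends on independent variables, and $F^b$ results from resampling the $b$-th one, then

$$\|F-\mathbb EF\|_m\le C\sqrt m\,\Big\|\Big(\sum_b(F-F^b)^2\Big)^{1/2}\Big\|_m,\qquad m\ge2.\tag{3}$$

Resistances are handled by the method of random paths [16]. For a family $\Gamma$ of paths let

$$\lambda(\Gamma)=\min_\mu\sum_e\mu(e\in\gamma)^2,$$

where $\mu$ is the law of a random open path $\gamma\in\Gamma$, and $\lambda=\infty$ if there is none. For a family of dual paths, $\lambda^*$ is the same minimum with all members allowed and only open bonds $e$ counted. These quantities have three elementary properties.

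**(E1)** For the crossings of a rectangle, $\lambda$ is its resistance, by Thomson's principle. The transverse dual crossings have $\lambda^*=1/\lambda$. Indeed, cutting the potential at a uniformly random level gives $\lambda^*\le1/\lambda$. Since the two crossings always share an open bond, Cauchy–Schwarz gives $\lambda\lambda^*\ge1$.

**(E2)** If every open member of $\Gamma$ contains a member of one of $\Gamma_1,\dots,\Gamma_q$, then $\min_j\lambda(\Gamma_j)\le q^2\lambda(\Gamma)$. To see this, condition $\mu$ on the most likely index.

**(E3)** Suppose that every union of one member from each $\Gamma_j$ contains a member of $\Gamma$, and that each bond occurs in at most $q$ of the families. Then $\lambda(\Gamma)\le q\sum_j\lambda(\Gamma_j)$, and likewise for $\lambda^*$. To see this, sample one path from each family.

## 2 Results

Fix $0<\varepsilon<1$. We shall construct an exponent $\kappa$ and a set $G$ of small values of $\delta$, both depending on $\varepsilon$, with

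$$\limsup_{\delta_1\to0}\frac1{\ln(1/\delta_1)}\int_{[\delta_1,1/2]\setminus G}\frac{d\delta}{\delta}\le\varepsilon.\tag{4}$$

Except in Theorem 1(a), we assume that $\delta$ is small, $N\ge3$ and $N\ge\xi\ln^\kappa N$.

We begin with the average resistance. Superscripts $+$ and $-$ mean that bond $n$ is set open or broken, and $\Delta_nF=F^--F^+$. Let $\omega_s$ be the stationary unbiased process, with time measured in units of $1/(W_D+W_R)$.

**Theorem 1.** *(a) For each $N$, $\langle R\rangle$ and $\Sigma$ are analytic in $I^2$ near $0$. In particular $\langle R\rangle/\langle R\rangle_0=1+aI^2+O(I^4)$. The derivative in $I^2$, at $I=0$, of the unconditioned stationary mean of an observable $F$ is*

$$\mathbb E\frac{\partial F}{\partial I^2}+\frac{p(1-p)}{K_BT_0^2}\int_0^\infty e^{-s}\sum_n\mathbb E\big[(E_D\tau_n^+-E_R\tau_n^-)(\omega_0)\,\Delta_nF(\omega_s)\big]\,ds.\tag{5}$$

*(b) Put $I_0=|a|^{-1/2}$. There are sets $Z_N$ with $\int_{Z_N}d\delta/\delta\le4/\ln N$ such that, for $\delta\in G\setminus Z_N$,*

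$$I_0\ge\delta^{1/2}\,(N/\xi)\ln^{-\kappa}N.\tag{6}$$

*If also $B=0$ and $N\le\xi^K$ for a fixed $K$, then as $\delta\to0$ we have $a>0$ and*

$$I_0\le(N/\xi)\,N^{o(1)}.\tag{7}$$

For the fluctuations and the hot spots the bounds match.

**Theorem 2.** *In the linear regime,*

$$c\,(\xi/N)^2\le\Sigma_0\le(\xi/N)^2\ln^\kappa N,\tag{8}$$

*and, with probability at least $1-N^{-10}$,*

$$\frac{c\,\xi}{N\ln N}\le\max_n|i_n|\le\frac\xi N\ln^\kappa N.\tag{9}$$

*The lower bounds hold for all small $\delta$, and the upper bounds for $\delta\in G$.*

Suppose that $\xi=\delta^{-\nu+o(1)}$, and that $N^2\Sigma_0=\delta^{-k+o(1)}$ along $N=\lceil\xi^K\rceil$ for some $K>1$. Letting $\delta\to0$ within $G$ gives

$$k=2\nu.$$

The accepted value $\nu=4/3$, which is a theorem on the triangular lattice [17], gives $k=8/3$. Our proofs do not use this value.

We now derive these results. Lemmas 1–4 show that, above the scale $\xi$, all regions have comparable resistance. Lemmas 5 and 6 deduce that the current is evenly spread, and Lemma 7 bounds the noise from below.

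The first step is that a sparse set of extra defects can cut off almost any small region.

**Lemma 1.** *Let $\delta<\delta'\le\frac14$. Draw $\omega'$ from $\mathbb P_{\delta'}$, and obtain $\omega$ with law $\mathbb P_\delta$ by breaking its open bonds independently. Divide the bonds into square blocks $b$ of side $r$. Let $D_b$ be the event that $\omega$ has a defect circuit around $b$ in one of the annuli $Q_{2^{j+1}r}\setminus Q_{2^jr}$, $0\le j<m$, centred on $b$. There are an absolute constant $c_1>0$ and a function $\psi$ decreasing to $0$ such that, for $2^mr\le\xi$,*

$$\mathbb P\big[\mathbb P(D_b\mid\omega')<c_1\big]\le\big[C\delta w(2^mr)+\psi(\delta'w(r))\big]^m.\tag{10}$$

*Proof.* Continue breaking bonds down to a critical configuration $\omega_c$. Take a $4s\times s$ rectangle with $s=2^jr$. Let $Y$ and $Y_c$ be the probabilities, given $\omega'$, that it has a long defect crossing in $\omega$ and in $\omega_c$. Then $Y\le Y_c$. Also $\mathbb EY_c\ge c_0>0$ by (P1), and $\mathbb E(Y_c-Y)\le C\delta w(s)$ by (P3).

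The variance of $Y_c$ is the covariance of the crossing events in two conditionally independent copies of $\omega_c$. These copies are related by resampling each bond with probability $4\delta'/(1+2\delta')$, so (P4) applies. By the Markov and Chebyshev inequalities, $Y\ge c_0/2$ for all four rectangles of an annulus, except with probability at most the bracket in (10).

Given $\omega'$, the law of $\omega$ is a product measure. Harris' inequality then gives a circuit with conditional probability at least $c_1=(c_0/2)^4$. The $m$ annuli are independent. ∎

This yields a sharp threshold for resistances, within the critical window and at any level $t$.

**Lemma 2.** *For all $K$ and $\epsilon>0$ there is an $M$ with the following property for small $\delta$. Let $\Gamma$ be a family of paths of diameter at least $\xi/K$, lying in a square of side $K\xi$, where $\xi=\xi(\delta)$. Then for every $t$,*

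$$\mathbb P_\delta[\lambda(\Gamma)\le t]\ge\epsilon\quad\Longrightarrow\quad\mathbb P_{M\delta}[\lambda(\Gamma)\le t]\ge1-\epsilon.$$

*Proof.* Let $f$ be the indicator of the event and $P(\delta)$ its mean, which is nondecreasing. Apply Lemma 1 with a fixed $m\ge3/\beta$, $r=\lfloor\theta\xi\rfloor$ and $\delta'=M_1\delta$. By (P2), the probability that some block of the square has $\mathbb P(D_b\mid\omega')<c_1$ is at most

$$CK^2\theta^{-2}\big[C\theta^\beta+\psi(cM_1\theta^2)\big]^m.$$

Taking $\theta$ small and then $M_1$ large makes this less than any given $\epsilon'$. We may also assume that the annuli have diameter below $\xi/K$. On $D_b$, no open path of $\Gamma$ can then use the block $b$.

Split the blocks into $H=H(m)$ classes, each with disjoint annuli. Let $S$ be obtained, independently of $\omega'$, by choosing a class uniformly and then each of its blocks with probability $c_1$. Within a class the events $D_b$ are independent given $\omega'$. Therefore

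$$P(\delta)\le\epsilon'+\mathbb Ef(\omega'\setminus S),$$

where $\omega'\setminus S$ has all bonds of $S$ broken.

Let $\omega''$ be $\omega'$ with the blocks of $S$ resampled. Monotonicity gives $f(\omega'\setminus S)\le f(\omega')f(\omega'')$. In the orthogonal (Hoeffding) expansion $f=\sum_Uf_U$ over sets $U$ of blocks,

$$\mathbb E f(\omega')f(\omega'')=\sum_U\mathbb P(U\cap S=\emptyset)\,\mathbb Ef_U^2.$$

Every nonempty $U$ meets $S$ with probability at least $c_1/H$. Hence

$$P(\delta')-P(\delta)\ge(c_1/H)\,P(\delta')\,[1-P(\delta')]-\epsilon'.$$

The constant $c_1/H$ does not depend on $K$. Assume $\epsilon\le\frac12$ and choose $\epsilon'=c_1\epsilon/4H$. Then either $P(\delta')\ge1-\epsilon$, or $P$ has increased by at least $\epsilon'$. By (P2) the hypotheses hold at $\delta'$ with a larger $K$, so the step can be repeated. At most $\lceil1/\epsilon'\rceil$ steps are needed. ∎

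Next we pass from short crossings to long ones. Combining a weak crossing estimate with a sharp threshold is an idea of Bollobás and Riordan [18]. Fix $\epsilon_0\le\frac12$ so small that every 1-dependent bond percolation of density at least $1-3\epsilon_0$ dominates independent percolation of density $\frac34$ [19]. With $n=\xi(\delta)$, let $\Gamma_0$ consist of the self-avoiding left-right crossings of $[0,n]\times[0,3n]$. Define

$$t(\delta)=\min\{t:\mathbb P_\delta[\lambda(\Gamma_0)\le t]\ge\epsilon_0\}.$$

An open crossing exists with probability at least $\frac12$, so $\frac14\le t(\delta)\le C\xi^2$.

**Lemma 3.** *There is an $M$ such that, under $\mathbb P_{M\delta}$, the long crossings of a $3n\times n$ rectangle have $\lambda\le Ct(\delta)$ with probability at least $1-\epsilon_0$.*

*Proof.* By (P1) and the BK inequality there is a constant $m$ such that, with $\mathbb P_\delta$-probability at least $1-\epsilon_0/2$, the rectangle $[0,n]\times[0,3n]$ contains no $m$ bond-disjoint open paths of diameter at least $n/100$. Assume this, and take an open $\gamma\in\Gamma_0$.

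Put $s=\lfloor n/100m\rfloor$ and $x_j=\lceil n/2\rceil+4js$ for $0\le j\le m$. Let $\gamma_j$ be $\gamma$ stopped at its first visit to the line $x=x_j$, and let $h_j$ be the vertical extent of $\gamma_j$. There are two cases.

(i) $|h_j-x_j|\ge2s$ for some $j$. Then $\gamma_j$ contains a long crossing of $[0,x_j]\times[y,y+x_j\pm s]$ for some $y\in s\mathbb Z$. This rectangle has sides $d$ and $d+s$, with $n/3\le d\le n$.

(ii) Otherwise $h_{j+1}>h_j$ for all $j$. One of the $m$ pieces $\gamma_{j+1}\setminus\gamma_j$ has diameter below $n/100$. Since it increases the vertical extent, $\gamma_j$ ends within $n/100$ of its own top or bottom, say the top. Put $d=x_j$. Then $\gamma_j$ crosses the strip $0\le x\le d$ and meets its right side only at the end. For some *ceiling* $y\in s\mathbb Z$, it stays below $y$, ends above $y-d/10$, and descends below $y-d/2$.

These descriptions define a bounded number $q$ of families. By (E2), one of them, $\Gamma_1$, satisfies $\mathbb P_\delta[\lambda(\Gamma_1)\le q^2t(\delta)]\ge\epsilon_0/2q$. Lemma 2 makes this probability as close to $1$ as we wish under $\mathbb P_{M\delta}$. By (E3), it remains to build a long crossing of a $3n\times n$ rectangle from boundedly many copies of $\Gamma_1$ under lattice symmetries.

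In case (i), translate the rectangle lengthwise in steps of $s$. Consecutive copies overlap in a $d\times d$ square, and a crossing of a rotated copy joins their crossings there.

In case (ii), take a path with ceiling $y$, and a path of the vertically reflected family with floor $y'$, where $d/5<y-y'<d/2$. The second ends below the first on the right side of the strip, yet rises above $y$, so they meet. Place ceilings at spacing $\lfloor d/5\rfloor$, with a floor $\lfloor d/4\rfloor$ below each. This gives a connected chain of height $3n$ inside the strip. ∎

**Lemma 4.** *Put $\rho_+=Ct(\delta/M)$ and $\rho_-=t(\delta)/C$ with $C$ large. Under $\mathbb P_\delta$, with probability at least $1-Ce^{-cr/\xi}$, the crossings of a given rectangle with sides between $r$ and $4r$ satisfy, in both directions,*

$$\lambda\le\rho_+,\qquad\lambda^*\le1/\rho_-.\tag{11}$$

*The same holds for the circuits of a given annulus $Q_{2r}\setminus Q_r$.*

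*Proof.* Take $n=\xi(\delta/M)$, which is comparable to $\xi$. Form a coarse lattice whose sites are $n\times n$ squares at spacing $2n$. Its bonds are the $3n\times n$ rectangles covering adjacent squares. Call a coarse bond good if its long crossings, and the transverse crossings of both end squares, have $\lambda\le Ct(\delta/M)$. By Lemma 3 the good bonds form a 1-dependent percolation of density at least $1-3\epsilon_0$.

Hence, except with probability $Ce^{-cr/n}$, the rectangle has at least $cr/n$ bond-disjoint good coarse crossings [14, Sect. 11.3]. Choose one uniformly and join the random paths along it. Each of the $O(r^2/n^2)$ coarse bonds is used with probability $O(n/r)$, and their overlaps are bounded. Thus $\lambda\le Ct(\delta/M)$.

For $\lambda^*$ take $n=\xi(\delta)$. By (E1) and the definition of $t$, long dual crossings have $\lambda^*\le1/t(\delta)$ with probability at least $1-\epsilon_0$. The same construction applies. Circuits are built from four rectangles by (E3). ∎

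We can now define $G$. The contrast $\Lambda(\delta)=\rho_+/\rho_-$ is at least $1$, by (11) and (E1). Moreover $\ln\Lambda=\ln t(\delta/M)-\ln t(\delta)+C$ and $|\ln t(\delta)|\le C\ln(1/\delta)$. For a fixed small $\delta_0$ the following integral therefore telescopes:

$$\int_{\delta_1}^{\delta_0}\ln\Lambda(\delta)\,\frac{d\delta}\delta\le C\ln(1/\delta_1).$$

So the set $G$ of sufficiently small $\delta$ with $\Lambda(\delta)\le e^{C/\varepsilon}$ satisfies (4).

We turn to the currents. Join the top row to the bottom row by an extra row of random bonds, forming a cylinder, and continue the random configuration beyond the bars. Put $\ell=\lceil\xi\ln^4N\rceil$. Call a configuration *regular* if the original sample has $\rho_-\le R\le\rho_+$, and (11) holds for the circuits of every annulus centred between the bars with $\ell\le r\le N/10$. By Lemma 4, regularity fails with probability at most $e^{-\ln^3N}$. In particular the mean and variance of $\bar R$ differ from the conditioned ones by less than any power of $1/N$.

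A unit flow on the cylinder is the increment $\nabla_ev$ of a *stream function* $v$. This function lives on the faces between the bars and grows by $1$ per turn. Write $\mathcal E(f,g)=\sum_e\nabla_ef\,\nabla_eg$ and $\mathcal E(f)=\mathcal E(f,f)$; a subscript restricts the sum to a region.

Call $f$ *admissible* if $\nabla_ef=0$ across every broken bond. Call an admissible $f$ *harmonic* in $U$ if $\mathcal E(f,\phi)=0$ for all admissible single-valued $\phi$ supported in $U$. The choice $\phi=(f-\max_{\partial U}f)_+1_U$ gives the maximum principle. The physical $v$ minimizes $\mathcal E$ among admissible stream functions, so it is harmonic everywhere, and the minimum is the resistance.

For an annulus $Q_{2r}(z)\setminus Q_r(z)$, let $\chi(x)$ be the probability that its optimal random open circuit surrounds the face $x$. Then $\chi$ is admissible, equals $1$ on $Q_r$ and $0$ outside $Q_{2r}$, and has $\mathcal E(\chi)\le\lambda$. Write $f^\circ=\chi\,(f-f(z))$.

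**Lemma 5.** *In a regular configuration, let $f$ be harmonic in $Q_{2r}$, with $\ell\le r\le N/10$. Then*

$$(\operatorname{osc}_{Q_r}f)^2\le\mathcal E_{Q_{2r}\setminus Q_r}(f)/\rho_-,\tag{12}$$

$$\mathcal E_{Q_r}(f)\le\mathcal E(f^\circ)\le\rho_+(\operatorname{osc}_{Q_{2r}}f)^2.\tag{13}$$

*Inequality (12) also holds for any truncation of $f$.*

*Proof.* Each dual circuit $\gamma$ of the annulus separates $Q_r$ from the exterior. If it is cut by a bar, one of its arcs does so. By the maximum principle, which truncation preserves, $\operatorname{osc}_{Q_r}f\le\sum_{e\in\gamma}|\nabla_ef|$. Only open bonds contribute. Averaging over $\gamma$ and applying Cauchy–Schwarz gives (12).

For (13), take $f(z)=0$ and use the identity

$$\mathcal E(\chi f)=\mathcal E(f,\chi^2f)+\sum_{e=xy}f(x)f(y)(\nabla_e\chi)^2.$$

The first term on the right vanishes by harmonicity. ∎

Sum (12) over $q=\lceil4\Lambda\rceil$ consecutive dyadic annuli and apply (13). With $K_0=2^{q+1}$ this gives

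$$\operatorname{osc}_{Q_r}v\le\tfrac12\operatorname{osc}_{Q_{K_0r}}v,\qquad \ell\le r\le N/10K_0.\tag{14}$$

We combine (14) with concentration. Closing a variance estimate against such a regularity bound is a known device in homogenization [20].

**Lemma 6.** *Let $\delta\in G$ and $\eta=(\xi/N)\ln^{\kappa_1}N$, with $\kappa_1$ large depending on $\varepsilon$. With probability at least $1-N^{-30}$, the stream function of the original sample oscillates by at most $\eta$ on every box $Q_{4\ell}$.*

*Proof.* We first work on the cylinder. Let $h(z)=v(z)-z_2/(N+1)$, where $z_2$ is the height of $z$, and set $h=0$ if the cylinder is disconnected. By vertical translation symmetry, each horizontal bond has mean current $1/(N+1)$. By reflection symmetry, each vertical bond has mean current $0$. Hence $\mathbb E[h(x)-h(y)]=0$ for all faces $x,y$. Put

$$X=\operatorname{osc}h,\qquad J=\max_z\operatorname{osc}_{Q_\ell(z)}v.$$

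Fix $x$ and $y$. Let $g$ be the admissible single-valued function with $\mathcal E(g,\phi)=\phi(x)-\phi(y)$ for all admissible single-valued $\phi$. Let $\Omega$ be the set of faces farther than $10\ell$ from both points. Let $\tilde g$ be $g$ truncated to its range on $\Omega$, and let $d$ be the length of that range. Then

$$\mathcal E_\Omega(g)\le\mathcal E(\tilde g)\le\mathcal E(g,\tilde g)\le d.$$

Any two faces of $\Omega$ are linked by at most $C\ln N$ overlapping boxes whose doubles avoid $x$ and $y$: take radii between $\ell$ and $N/10$, comparable to the distance from $\{x,y\}$. In a regular configuration, (12) applied to $\tilde g$ on these boxes gives $d\le C\ln N\sqrt{d/\rho_-}$. Thus

$$\mathcal E_\Omega(g)\le C\ln^2N/\rho_-.\tag{15}$$

Divide the bonds into blocks of side about $\ell$, each inside a box $Q_\ell(z)$. Resample one block and call the new stream function $v'$. Assume that the original and all the resampled configurations are regular, and let $J_*$ be the largest of their values of $J$. We use the cutoff $\chi$ of $Q_{2\ell}(z)\setminus Q_\ell(z)$, which the resampling does not change.

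Suppose $z$ is farther than $20\ell$ from $x$ and $y$. The functions $v'-v'^\circ$ and $g-g^\circ$ are constant on the block, hence admissible for both configurations. Since $\mathcal E(g,v)=0=\mathcal E(g-g^\circ,v')$, the change in $h(x)-h(y)$ is

$$\mathcal E(g,\,v'-v'^\circ-v)=\mathcal E(g^\circ,v')-\mathcal E(g,v'^\circ).$$

By (13) and then (12), its modulus is at most

$$C\rho_+J_*\operatorname{osc}_{Q_{4\ell}(z)}g\le C\rho_+J_*\big(\mathcal E_{Q_{8\ell}(z)}(g)/\rho_-\big)^{1/2}.$$

There remain boundedly many blocks near $x$ or $y$. For these put $u=v'-v$. The function $(u-\max_{Q_\ell(z)}u)_+$ is admissible for both configurations, so it vanishes, and likewise for $-u$. The change is therefore at most $2J_*$.

By (15), the squared changes sum to at most $C\Lambda^2J_*^2\ln^2N$. Apply (3) with $m=\lceil\ln N\rceil$. In this norm, a maximum over $N^C$ variables costs only a constant factor. Irregular configurations contribute less than any power of $1/N$, because $X,J\le CN$ always. We obtain

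$$\|X\|_m\le C_2\Lambda\ln^{3/2}N\,\|J\|_m+N^{-10}.$$

On the other hand, $j$ applications of (14) give $J\le2^{-j}(X+3K_0^j\ell/N)$ in regular configurations. Take the least $j$ with $2^j\ge2C_2\Lambda\ln^{3/2}N$. As $\Lambda$ is bounded on $G$, $K_0^j$ is at most a fixed power of $\ln N$, and $K_0^j\ell\le N/10$ once $\kappa$ is large. The two inequalities combine to give

$$\|X\|_m\le4K_0^j\ell/N.$$

By Markov's inequality, $X\le e^{40}\|X\|_m$ except with probability $N^{-40}$.

Finally, the stream function $v_F$ of the original sample equals $0$ and $1$ on the lower and upper outer faces. The difference $v_F-v$ is harmonic between them, and its boundary values oscillate by at most $X$. Hence $\operatorname{osc}(v_F-v)\le X$, and $\operatorname{osc}_{Q_{4\ell}}v_F\le2X+C\ell/N$. ∎

The lower bound on the noise is a block version of Wehr's projection argument [7], with defect circuits in place of single bonds.

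**Lemma 7.** *Consider any product law on the bonds, and a division of the sample into $n_b$ blocks. Let $D_b$ be the event that a defect circuit surrounds $b$ within a prescribed region of diameter below $N$. Suppose that $\mathbb P(D_b)\ge c_1$ for all $b$, and that the blocks split into $H$ classes with disjoint regions. Then*

$$\operatorname{Var}\bar R\ge\frac{c_1}{Hn_b}\,\mathbb E[R;\text{connected}]^2.$$

*Proof.* Let $P_b=\sum_{n\in b}i_n^2$. Using the old potential as a trial function shows that breaking all of $b$ lowers the conductance by at least $P_b/R^2$. Hence $\bar R(\omega\setminus b)\ge\bar R(\omega)+P_b$.

On $D_b$ no crossing uses $b$, so $\bar R(\omega)=\bar R(\omega\setminus b)$. Both $1_{D_b}$ and $\bar R(\omega\setminus b)$ increase with the set of defects. Harris' inequality gives

$$\operatorname{Cov}(\bar R,1_{D_b})\ge\mathbb P(D_b)\,\mathbb EP_b.$$

Within a class the events $D_b$ are independent, so Bessel's inequality gives $\operatorname{Var}\bar R\ge c_1\sum(\mathbb EP_b)^2$, summed over that class. Average over the classes, and use Cauchy–Schwarz with $\sum_bP_b=R$. ∎

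*Proof of Theorem 2.* The lower bound in (8) follows from (P1) and Lemma 7, with blocks of side $\xi$.

For the upper bound, note that (13) also holds for $v_F$. If the box meets the upper or lower outer face, we subtract the value on that face in defining $v_F^\circ$, which is then a valid test function. Now resample a block of side $\ell$. The function $v_F-v_F^\circ$ is admissible for the new configuration. By harmonicity its energy is $R+\mathcal E(v_F^\circ)$.

Exchanging the two configurations and using Lemma 6, we get $|\bar R-\bar R^b|\le\rho_+\eta^2$, except with probability $CN^{-30}$. By (3),

$$\operatorname{Var}\bar R\le C(N/\ell)^2\rho_+^2\eta^4+N^{-20}.$$

Since $\mathbb E\bar R\ge\rho_-/2$ and $\Lambda$ is bounded on $G$, this proves (8).

The upper bound in (9) is contained in Lemma 6. For the lower bound, cover the vertical midline by $CN/\xi$ boxes $Q_\xi$. By (P1) and the BK inequality, except with probability $N^{-20}$, each surrounding annulus has at most $C\ln N$ bond-disjoint open crossings. Menger's theorem then gives a set of at most $C(N/\xi)\ln N$ open bonds separating the bars. The whole current passes through them. ∎

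*Proof of Theorem 1.* (a) By the implicit function theorem, Kirchhoff's laws with (1) and (2) have a solution analytic in $I^2$ in each configuration. The chain is finite and irreducible, so its stationary law is analytic too.

Let $\mathcal L'$ be the derivative of the generator in $I^2$, and $\mathcal P_s$ the unbiased semigroup. Differentiating the stationarity equation gives the response $\int_0^\infty\mathbb E[\mathcal L'\mathcal P_sF]\,ds$. For any function $\Phi$,

$$\mathcal L'\Phi=\frac1{K_BT_0^2}\sum_n\big[pE_D\tau_n^+1_{n\text{ open}}-(1-p)E_R\tau_n^-1_{n\text{ broken}}\big]\Delta_n\Phi.$$

Also $\Delta_n\mathcal P_sF=e^{-s}\mathcal P_s\Delta_nF$. Averaging over the state of bond $n$ gives (5).

(b) Since $\tau_n\le A$, formula (5) shows that the response of the disconnection probability is smaller than any power of $1/N$. Up to such errors, $a\,\mathbb E\bar R$ therefore equals (5) with $F=\bar R$. We have

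$$\frac{\partial R}{\partial I^2}=\alpha\sum_n\tau_ni_n^2,\qquad\Delta_n\bar R\ge0,\qquad\sum_n\mathbb E\Delta_n\bar R=\partial_p\mathbb E\bar R.$$

By Lemma 6, $\tau_n^\pm\le A\eta^2$ except with probability $CN^{-30}$. Hence $|a|\le C\eta^2(1+\partial_p\ln\mathbb E\bar R)$.

The function $\ln\mathbb E\bar R$ is monotone in $p$ and varies by at most $4\ln N$. So the set $Z_N$ on which $\delta\,\partial_p\ln\mathbb E\bar R>\ln^2N$ has the stated measure. This proves (6).

For (7), fix a small $\gamma>0$ and apply Lemma 1 with

$$m=\lceil\gamma\log_2N\rceil,\qquad r=\lfloor\xi N^{-2\gamma}\rfloor,\qquad\delta'=\delta N^{5\gamma}.$$

By (P2) and $N\le\xi^K$, we have $r\ge1$ and $\delta'\le\frac14$, and the bracket in (10) tends to $0$. So, with probability tending to $1$, every block has $\mathbb P(D_b\mid\omega')\ge c_1$. Lemma 7 applies to the conditional law with $H\le CN^{2\gamma}$, and gives

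$$\mathbb E\operatorname{Var}(\bar R\mid\omega')\ge cN^{-6\gamma}\rho_-^2(\xi/N)^2.\tag{16}$$

Two conditionally independent copies of $\omega$ have the law of $(\omega_0,\omega_{s_0})$ for some $s_0\le C\delta'$. Define the positive functional

$$\mathcal M[F]=\int_0^{s_0}e^{-s}\sum_n\mathbb E\big[F_n(\omega_0)\,\Delta_n\bar R(\omega_s)\big]\,ds.$$

The left side of (16) is $\operatorname{Var}\bar R-\operatorname{Cov}(\bar R(\omega_0),\bar R(\omega_{s_0}))$. Differentiating the covariance in time shows that it equals $p(1-p)\mathcal M[\Delta\bar R]$. Also, outside $Z_N$,

$$\mathcal M[1]\le s_0\,\partial_p\mathbb E\bar R\le CN^{5\gamma}\rho_+\ln^2N.$$

By reciprocity, $\Delta_nR=|i_n^+V_n^-|$, where $V_n^-$ is the voltage across the broken bond $n$ at unit total current. If $i_n^+\ne0$, both ends of $n$ remain connected to a bar. The maximum principle then bounds $|V_n^-|$ by the sum of $|i_e^-|$ along any surrounding open circuit, or along its separating arc near the boundary. Averaging over circuits and using (13) and Lemma 6,

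$$|V_n^-|\le\big(\rho_+\mathcal E_{Q_{2\ell}}(v_F^-)\big)^{1/2}\le\rho_+\eta.$$

Hence $\mathcal M[\Delta\bar R]\le\rho_+\eta\,\mathcal M[|i^+|]+O(N^{-20})$. By Cauchy–Schwarz and (16),

$$\mathcal M[(i^+)^2]\ge\frac{\mathcal M[|i^+|]^2}{\mathcal M[1]}\ge N^{-18\gamma}\rho_+(\xi/N)^2.$$

For $B=0$ we have $\tau_n^-=0$ and $\tau_n^+=A(i_n^+)^2$, so every term of (5) is nonnegative. Since $\mathbb E\bar R\le2\rho_+$, we get $a\ge N^{-19\gamma}(\xi/N)^2$. As $\gamma$ is arbitrary, (7) follows. ∎

## 3 Conclusions

The quadratic dependence of $\langle R\rangle$ and $\Sigma$ on the current, observed in [2], is exact at small bias, and its coefficients follow from (5).

Near the threshold, the single ratio $\xi/N$ governs both the Ohmic noise and the largest local current. The conductivity exponent cancels from both. With $\nu=4/3$ the noise exponent is $8/3$, so the value $3.2\pm0.1$ obtained at $N=75$ is not the asymptotic one. By (9), the most loaded resistor of the Ohmic network reaches a given current at $I\approx N(p_c-p)^{4/3}$, as the links-and-nodes picture predicts [6].

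For purely local heating, $B=0$, the onset current $I_0/N$ lies between $(p_c-p)^{11/6}$ and $(p_c-p)^{4/3}$, up to subpolynomial factors. Extrapolating the uniform-heating estimate of [4] to the threshold would give the exponent $(1+\mu)/2\approx1.15$, where $\mu\approx1.3$ is the conductivity exponent. That value is outside this range.

Several points remain open. The upper bounds in Theorem 2 carry logarithms and exclude a sparse set of $p$. The exponent of $I_0$ is only bracketed, and for the value $B=3/4$ used in [2] we have only (6). Finally, our $I_0$ is defined by the quadratic coefficient. We do not control the higher orders uniformly in $N$, and we make no claim about the pre-breakdown region.
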